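\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Smooth approximation without partitions of unity]{On smooth approximation of Lipschitz functions on Banach-Finsler manifolds without partitions of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a Banach-Finsler manifold, not assumed to be separable. Jim\'enez-Sevilla and S\'anchez-Gonz\'alez proved, under uniformity conditions on $M$ and on its model space, that Lipschitz functions on $M$ can be finely approximated by smooth functions with a controlled Lipschitz constant. We give a short proof of their theorem. It starts from an ordinary locally finite cover by coordinate domains and uses no partition of unity. The approximating function is the solution of one scalar equation, and its derivative at each point is a convex combination of the derivatives of local approximations. In particular, every Lipschitz function $f$ on a Riemannian manifold can be finely approximated, for each $r>0$, by $C^1$-smooth functions $g$ with $\Lip(g)\le\Lip(f)+r$.
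\end{abstract}

\maketitle

\section{Introduction}

This note concerns the following question. Suppose that Lipschitz functions on a Banach space $X$ are uniform limits of smooth functions with comparable Lipschitz constants. Is the same true on a Finsler manifold $M$ modeled on $X$? It is easy to approximate inside a chart. The difficulty is to join the local approximations without losing the bound on their derivatives.

Such approximations exist on Hilbert spaces by a theorem of J.-M. Lasry and P.-L. Lions \cite{LL}, and on many other Banach spaces by the work of R. Fry \cite{Fry} and of P. H\'ajek and M. Johanis \cite{HJ}, among others. D. Azagra, J. Ferrera, F. L\'opez-Mesas and Y. Rangel \cite{AFLR} treated separable Riemannian manifolds. M. Jim\'enez-Sevilla and L. S\'anchez-Gonz\'alez \cite[Theorem 3.4]{JS} removed separability and covered a wide class of Banach-Finsler manifolds. Their proof refines a cover by bi-Lipschitz charts into two nested $\sigma$-discrete covers with quantitative separation, following M.~E. Rudin \cite{Rudin}. From these it builds a smooth and Lipschitz partition of unity, and it then adjusts each local error to the Lipschitz constant of the corresponding member of the partition. The same partition is used in the later work of R. Deville and C. Mudarra \cite{DM}.

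Our aim is to prove the theorem of \cite{JS} without any of these steps. We take a locally finite cover $\{U_i\}$, choose smooth approximations $u_{i,n}$ on $U_i$ of small perturbations of the given function $f$, and define $g(x)$ as the only $t>f(x)$ such that
\[
\sum_{i,n}\theta\bigl(n(u_{i,n}(x)-t)\bigr)=1,
\]
where $\theta$ is a fixed smooth function on the line. Implicit differentiation shows that $dg(x)$ is a convex combination of the $du_{i,n}(x)$. Thus there is no error term to estimate, and the number of overlapping sets plays no role.

The function $g$ is a kind of smooth maximum of the $u_{i,n}$. The idea of perturbing a function, smoothing it locally and gluing by a maximum goes back to R. Richberg \cite{Richberg}; see also \cite{GW}, \cite[Chapter I, \S5]{Demailly} and \cite{HLP}. Smooth maxima were applied to convex functions by D. Azagra \cite{Azagra}, and Fry's sup-partitions of unity \cite{Fry} also replace a sum by a smoothed supremum. Smoothing a supremum through an implicit equation is familiar from the construction of a $C^\infty$-smooth norm on $c_0$ \cite{BF}. Richberg's argument uses compactness to select one sufficiently good approximation on each $U_i$. What we add is a substitute for this step: we keep a whole sequence of approximations on each $U_i$, arranged so that the sum above is locally finite over the graph of $f$ and diverges on it.

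Section 2 contains the definitions and two elementary estimates. In Section 3 we prove the approximation theorem, with a single argument for the weak-uniform and the uniform manifolds of \cite{JS}. In Section 4 we deduce the Riemannian case and uniform bumpability.

\smallskip

All Banach spaces are real, and the orders of smoothness $k,\ell$ belong to $\{1,2,\dots,\infty\}$. Two norms are \emph{$K$-equivalent} if each is at most $K$ times the other. We put $\dist(x,\emptyset)=\infty$.

\section{Preliminaries and Tools}

We work with the classes of manifolds considered in \cite[Definition 2.1]{JS}. As there, paracompactness is part of the definition.

\begin{defn}
Let $M$ be a paracompact Hausdorff $C^\ell$ manifold modeled on a Banach space $(X,\|\cdot\|)$. Suppose that a continuous function on $TM$ restricts to a norm $\|\cdot\|_x$ on each tangent space $T_xM$, and that
\[
|w|_{\varphi,x}:=\|d\varphi^{-1}(\varphi(x))(w)\|_x,\qquad w\in X,
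\]
is an equivalent norm on $X$ for every chart $\varphi$ around $x$. For $K\ge1$, we call $M$
\begin{enumerate}
\item a \textbf{$K$-weak-uniform} $C^\ell$ Finsler manifold if each $p\in M$ lies in a chart $(U,\varphi)$ such that $|\cdot|_{\varphi,x}$ is $K$-equivalent to $|\cdot|_{\varphi,p}$ for all $x\in U$;
\item a \textbf{$K$-uniform} $C^\ell$ Finsler manifold if each $p\in M$ lies in a chart $(U,\varphi)$ such that $|\cdot|_{\varphi,x}$ is $K$-equivalent to $\|\cdot\|$ for all $x\in U$.
\end{enumerate}
\end{defn}

\begin{rem}\label{charts}
(1) Finsler manifolds in the sense of Palais \cite{Palais}, which include the Riemannian ones, are $K$-weak-uniform for every $K>1$.

(2) Write $|\cdot|$ for $|\cdot|_{\varphi,p}$ in the weak-uniform case and for $\|\cdot\|$ in the uniform case. After shrinking $U$ around $p$, we have in both cases that $\varphi(U)$ is convex and
\begin{equation}\label{chart}
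K^{-1}\|v\|_x\le|d\varphi(x)(v)|\le K\|v\|_x\qquad\text{for }x\in U,\ v\in T_xM.
\end{equation}
In the weak-uniform case, $(X,|\cdot|)$ is linearly isometric to $(T_pM,\|\cdot\|_p)$.
\end{rem}

We assume that $M$ is connected; otherwise everything below applies to each component. The \emph{Finsler metric} $d_M(p,q)$ is the infimum of the lengths $\int\|c'(t)\|_{c(t)}\,dt$ of the piecewise $C^1$ paths $c$ from $p$ to $q$. It is a standard fact that $d_M$ is a metric inducing the topology of $M$ (\cite{Palais}, \cite[Proposition 12.22]{Upmeier}). Distances and Lipschitz constants on $M$ refer to $d_M$, and $\|dg(x)\|_x$ is the norm of $dg(x)$ in the dual of $T_xM$.

\begin{lem}\label{elementary}
\begin{enumerate}
\item[(i)] If $g:M\to\R$ is $C^1$-smooth and $\|dg(x)\|_x\le C$ for all $x\in M$, then $\Lip(g)\le C$.
\item[(ii)] If $(U,\varphi)$ is as in Remark \ref{charts}(2), then $\varphi^{-1}:(\varphi(U),|\cdot|)\to M$ is $K$-Lipschitz.
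\end{enumerate}
\end{lem}

\begin{proof}
(i) Integrate $dg$ along a path from $p$ to $q$, and take the infimum over all such paths.

(ii) For $a,b\in\varphi(U)$, the path $c(t)=\varphi^{-1}(a+t(b-a))$, $0\le t\le1$, satisfies $\|c'(t)\|_{c(t)}\le K|b-a|$ by \eqref{chart}.
\end{proof}

\section{Smooth Approximation of Lipschitz Functions}

The hypothesis on the model space is the one introduced in \cite{JS}.

\begin{defn}
A Banach space $Y$ has \textbf{property $(*^k)$ with constant $C_0\ge1$} if, given a Lipschitz function $H:Y\to\R$ and $\delta>0$, some $C^k$-smooth function $G:Y\to\R$ satisfies $|G-H|<\delta$ on $Y$ and $\Lip(G)\le C_0\Lip(H)$.
\end{defn}

\begin{thm}\label{main}
Let $M$ be a $C^\ell$ Finsler manifold modeled on $X$, and let $m:=\min\{\ell,k\}$. Assume one of the following:
\begin{enumerate}
\item[(a)] $M$ is $K$-weak-uniform and every tangent space $(T_pM,\|\cdot\|_p)$ has property $(*^k)$ with constant $C_0$;
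\item[(b)] $M$ is $K$-uniform and $(X,\|\cdot\|)$ has property $(*^k)$ with constant $C_0$.
\end{enumerate}
Then, given a Lipschitz function $f:M\to\R$, a continuous function $\varepsilon:M\to(0,\infty)$ and $r>0$, there is a $C^m$-smooth function $g:M\to\R$ with
\[
f(x)<g(x)<f(x)+\varepsilon(x)\quad\text{and}\quad\|dg(x)\|_x\le C_0K^2\Lip(f)+r
\]
for all $x\in M$. In particular, $\Lip(g)\le C_0K^2\Lip(f)+r$.
\end{thm}

This contains Theorems 3.4 and 3.7 of \cite{JS}. Indeed, the first of them assumes that $M$ is $K$-weak-uniform and that $X$ has $(*^k)$ with the same $C_0$ for all equivalent norms, which implies (a). The second assumes (b). Their bound $2C_0K^2\Lip(f)$ is obtained by taking $r=C_0K^2\Lip(f)$, or $g=f$ if $f$ is constant. The sharper bound stated here can also be read off the proof in \cite{JS}.

We first transfer property $(*^k)$ to a chart.

\begin{lem}\label{local}
Assume (a) or (b), and let $(U,\varphi)$ be as in Remark \ref{charts}(2). For every Lipschitz function $h:M\to\R$ and every $\delta>0$, there is a $C^m$-smooth function $u:U\to\R$ such that $|u(x)-h(x)|<\delta$ and $\|du(x)\|_x\le C_0K^2\Lip(h)$ for all $x\in U$.
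\end{lem}

\begin{proof}
By Lemma \ref{elementary}(ii), $h\circ\varphi^{-1}$ is $K\Lip(h)$-Lipschitz for $|\cdot|$. Extend it to $X$ with the same constant by McShane's formula
\[
H(w)=\inf_{x\in U}\{h(x)+K\Lip(h)\,|w-\varphi(x)|\}.
\]
In both cases $(X,|\cdot|)$ has $(*^k)$ with constant $C_0$, so there is a $C^k$-smooth $G$ with $|G-H|<\delta$ and $\Lip(G)\le C_0K\Lip(h)$. By \eqref{chart}, $u:=G\circ\varphi$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\eta:=r/(C_0K^2)$.

\medskip
\noindent\emph{Step 1. The local approximations.}
By paracompactness, $M$ has a locally finite cover $\{U_i\}_{i\in I}$ by non-empty open sets such that each $U_i$ lies in a chart as in Remark \ref{charts}(2) and $\varepsilon_i:=\inf_{U_i}\varepsilon>0$. The function
\[
\rho_i(x):=\min\{\eta,\varepsilon_i\}\cdot\min\{1,\dist(x,M\setminus U_i)\}
\]
is $\eta$-Lipschitz, is positive exactly on $U_i$, and satisfies $0\le\rho_i\le\min\{\eta,\varepsilon\}$. For each integer $n\ge1$, apply Lemma \ref{local} to $h=f+\rho_i/n-2/n^2$ and $\delta=1/n^2$. This gives $C^m$-smooth functions $u_{i,n}:U_i\to\R$ such that, for $x\in U_i$,
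\begin{gather}
\rho_i(x)-\frac3n<n\bigl(u_{i,n}(x)-f(x)\bigr)<\rho_i(x)-\frac1n,\label{values}\\
\|du_{i,n}(x)\|_x\le C_0K^2(\Lip(f)+\eta)=C_0K^2\Lip(f)+r.\label{slopes}
\end{gather}

\medskip
\noindent\emph{Step 2. The equation.}
Let $\theta(s)=e^{-1/s}$ for $s>0$ and $\theta(s)=0$ for $s\le0$. This function is $C^\infty$-smooth, and $\theta$ and $\theta'$ are both positive on $(0,\infty)$ and zero elsewhere. On the open set $\Omega:=\{(x,t)\in M\times\R: t>f(x)\}$ define
\[
\Phi(x,t):=\sum_{i\in I}\sum_{n\ge1}\theta\bigl(n(u_{i,n}(x)-t)\bigr),
\]
where the term of index $(i,n)$ is taken to be $0$ when $x\notin U_i$. If this term is non-zero at $(x,t)\in\Omega$, then $t<u_{i,n}(x)$, and the upper bound in \eqref{values} gives
\begin{equation}\label{active}
\frac1n+n\bigl(t-f(x)\bigr)<\rho_i(x)\le\min\{\eta,\varepsilon(x)\}.
\end{equation}
Hence the term vanishes whenever $x$ is in the open set $\{\rho_i<1/n\}$. This set and $U_i$ cover $M$, so the term is $C^m$-smooth on $\Omega$. Near a given point of $\Omega$ the difference $t-f(x)$ is bounded away from $0$, so \eqref{active} allows only finitely many $n$, and the local finiteness of the cover allows only finitely many $i$. Thus the sum is locally finite and $\Phi$ is $C^m$-smooth on $\Omega$. Its partial derivatives are
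\begin{equation}\label{partials}
\partial_t\Phi=-\sum_{i,n}w_{i,n},\qquad d_x\Phi=\sum_{i,n}w_{i,n}\,du_{i,n}(x),
\end{equation}
where $w_{i,n}:=n\,\theta'\bigl(n(u_{i,n}(x)-t)\bigr)\ge0$ and the sums run over the finitely many terms of $\Phi(x,t)$ that are non-zero. In particular, $\partial_t\Phi\le0$, and $\partial_t\Phi<0$ wherever $\Phi>0$.

\medskip
\noindent\emph{Step 3. The solution.}
Fix $x\in M$ and choose $i$ with $x\in U_i$. By \eqref{active}, $\Phi(x,t)=0$ for $t\ge f(x)+\varepsilon(x)$. On the other hand, all the terms of $\Phi$ are non-negative, so the lower bound in \eqref{values} gives
\[
\lim_{t\downarrow f(x)}\Phi(x,t)\ge\sum_{n\ge1}\theta\Bigl(\rho_i(x)-\frac3n\Bigr)=\infty;
\]
the series diverges because its terms tend to $\theta(\rho_i(x))>0$. Since $\Phi(x,\cdot)$ is continuous, non-increasing, and strictly decreasing where it is positive, there is exactly one $g(x)>f(x)$ with
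\[
\Phi(x,g(x))=1,
\]
and $g(x)<f(x)+\varepsilon(x)$. As $\partial_t\Phi(x,g(x))<0$, the implicit function theorem provides a $C^m$-smooth solution near each point, and by uniqueness this solution is $g$. Finally, by \eqref{partials},
\[
dg(x)=\frac{\sum_{i,n}w_{i,n}\,du_{i,n}(x)}{\sum_{i,n}w_{i,n}},
\]
with the weights evaluated at $(x,g(x))$. This is a convex combination, so \eqref{slopes} yields $\|dg(x)\|_x\le C_0K^2\Lip(f)+r$. Lemma \ref{elementary}(i) gives the bound on $\Lip(g)$.
\end{proof}

\section{Corollaries}

We now recover the two consequences announced in the abstract of \cite{JS}. For the first we need the Lasry-Lions theorem: every $L$-Lipschitz real function on a Hilbert space is a uniform limit of $C^1$-smooth, $L$-Lipschitz functions (\cite{LL}; see \cite[Theorem 7.41]{HJbook} for unbounded functions). That is, Hilbert spaces have property $(*^1)$ with constant $1$.

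\begin{cor}\label{riemann}
Let $M$ be a Riemannian manifold, separable or not. Given a Lipschitz function $f:M\to\R$, a continuous function $\varepsilon:M\to(0,\infty)$ and $r>0$, there is a $C^1$-smooth function $g:M\to\R$ with $|g-f|<\varepsilon$ on $M$ and $\Lip(g)\le\Lip(f)+r$.
\end{cor}

\begin{proof}
Choose $K>1$ with $K^2\Lip(f)\le\Lip(f)+r/2$. The manifold is $K$-weak-uniform and its tangent spaces are Hilbert spaces, so (a) holds with $k=1$ and $C_0=1$. Apply Theorem \ref{main} with $r/2$ in place of $r$.
\end{proof}

\begin{rem}
A recent preprint of Z. Wang \cite[Theorem 1.3 and Corollary 1.4]{Wang} states that a $C^1$-smooth function on any Hilbert space can be uniformly approximated, together with its derivative, by real-analytic functions. Granting this, Hilbert spaces have $(*^\infty)$ with every constant $C_0>1$, and the proof of Corollary \ref{riemann} gives a $C^\infty$-smooth $g$ on every $C^\infty$ Riemannian manifold. Nothing else in this note depends on \cite{Wang}.
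\end{rem}

The second consequence concerns a notion due to Azagra, Ferrera and L\'opez-Mesas \cite{AFL}.

\begin{defn}
$M$ is \textbf{$C^m$-uniformly bumpable} if there are $R>1$ and $\delta_0>0$ with the following property. For all $p\in M$ and $0<\delta<\delta_0$, some $C^m$-smooth function $b:M\to[0,1]$ equals $1$ at $p$, vanishes on $\{x:d_M(x,p)\ge\delta\}$, and satisfies $\|db(x)\|_x\le R/\delta$ on $M$.
\end{defn}

\begin{cor}
Under (a) or (b), $M$ is $C^m$-uniformly bumpable. In particular, Riemannian manifolds are $C^1$-uniformly bumpable.
\end{cor}

\begin{proof}
We argue as in \cite[Corollary 4.2]{JS}. Fix a $C^\infty$-smooth function $\tau:\R\to[0,1]$ with $\tau=0$ on $(-\infty,1/4]$, $\tau=1$ on $[1,\infty)$ and $|\tau'|\le2$. Given $p\in M$ and $\delta>0$, let $g$ be provided by Theorem \ref{main} for
\[
f=\max\{0,\,1-d_M(\cdot,p)/\delta\},\qquad\varepsilon=1/4,\qquad r=1/\delta.
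\]
Then $g(p)>1$, and $g(x)<1/4$ whenever $d_M(x,p)\ge\delta$. Hence $b:=\tau\circ g$ works with $R=2(C_0K^2+1)$.
\end{proof}

\end{document}
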